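\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\setminus}
\newcommand{\con}{/}

\begin{document}
\sloppy

\begin{abstract}
Let $\cM_1\subseteq\cM_2$ be natural classes of matroids, in the sense of Campbell and Geelen. Suppose that every member of $\cM_1$, but not every member of $\cM_2$, is representable over a given field. We prove that each matroid in $\cM_1$ is a minor of an excluded minor for $\cM_1$ that lies in $\cM_2$. The same holds if ``representable'' is replaced by ``algebraic'', ``almost entropic'', ``orientable'', or ``a gammoid''. Some hypothesis is needed, because every natural class is an intersection of natural classes that have finitely many excluded minors.
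\end{abstract}

\title[Excluded minors for natural classes]{On the excluded minors for one natural class of matroids within another}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that we wish to list the excluded minors for a class of matroids. For representability over an infinite field the prospects are poor: Mayhew, Newman, and Whittle~\cite{MNW} proved that every member of the class is a minor of some matroid on the list. Campbell and Geelen~\cite{CG} showed that this remains true of much smaller parts of the list, such as the complex-representable excluded minors for real-representability.

Following~\cite{CG}, we call a nonempty class \emph{natural} if it is closed under isomorphism, minors, direct sums, principal extensions, and the addition of coloops. A pair of natural classes $\cM_1\subseteq\cM_2$ is \emph{wild} if every member of $\cM_1$ is a minor of an excluded minor for $\cM_1$ that belongs to $\cM_2$.

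\begin{theorem}[Campbell and Geelen]\label{old}
Let $\cM_1$ be the class of matroids representable over a fixed infinite field. Then $(\cM_1,\cM_2)$ is wild for every natural class $\cM_2\supsetneq\cM_1$.
\end{theorem}

Their proof works whenever $\cM_1$ is closed under certain extensions into $3$-separations~\cite[Theorem~5.2]{CG}. They asked whether every pair $\cM_1\subsetneq\cM_2$ is wild, and suspected not~\cite[Question~5.1]{CG}. When $\cM_2$ consists of all matroids, wildness was proved for gammoids by Mayhew~\cite{Mayhew}, and for classes obeying the Zhang--Yeung inequality by Mat\'u\v s~\cite{Matus}. Those two proofs build matroids that violate a rank inequality, so they never produce representable excluded minors. The following statements are samples of what we prove.

\begin{theorem}\label{samples}
Every orientable matroid $N$ is a minor of an excluded minor for orientability, which can be taken to be complex-representable if $N$ is. Every gammoid is a minor of a $\mathbb Q$-representable excluded minor for the class of gammoids.
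\end{theorem}

Our main result allows both classes to vary, and asks for no further closure property of either. It is enough that a familiar property tells them apart.

\begin{theorem}\label{main}
Let $\cK$ be one of the following classes, or any class formed from these by unions and intersections:
\begin{itemize}
\item[(i)] the matroids representable over a given field,
\item[(ii)] the matroids algebraic over a given field,
\item[(iii)] the almost entropic matroids,
\item[(iv)] the gammoids,
\item[(v)] the orientable matroids.
\end{itemize}
If $\cM_1\subseteq\cM_2$ are natural classes with $\cM_1\subseteq\cK$ and $\cM_2\not\subseteq\cK$, then $(\cM_1,\cM_2)$ is wild. Moreover, the excluded minor containing a given $N\in\cM_1$ can be chosen with at most $c(|E(N)|+1)$ elements, where $c$ depends only on the pair.
\end{theorem}

Theorem~\ref{old} is the case $\cM_1=\cK$ of~(i). We deduce Theorem~\ref{main} from a result about arbitrary pairs (Theorem~\ref{dichotomy}): unless $(\cM_1,\cM_2)$ is wild, every member of $\cM_2$ has an ``inflation'' that is realized in $\cM_1$. We then show that each of the five properties passes from an inflation back to the original matroid.

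The hypothesis cannot be dropped. Sims~\cite{Sims} proved that the matroids with no $M(K_4)$-minor form a complete, and hence natural, class; this already answers the question of Campbell and Geelen in the negative. We show that counterexamples occur in every interval of the lattice of natural classes.

\begin{theorem}\label{negative}
Every natural class is an intersection of natural classes that each have finitely many excluded minors. Consequently, for any natural classes $\cM_0\subsetneq\cM_2$, there is a natural class $\cM_1$ with $\cM_0\subseteq\cM_1\subsetneq\cM_2$ such that $\cM_2$ contains only finitely many excluded minors for $\cM_1$.
\end{theorem}

For example, some natural class contains all real-representable matroids and is cut out of the complex-representable matroids by a finite, nonempty list of excluded minors.

\section{Natural Classes}\label{NATURAL}

Our matroid notation is that of Oxley~\cite{Oxley}. As in~\cite{CG}, a matroid is \emph{$M$-constructed} if it arises from $M$ by repeatedly relabelling, taking minors, adding coloops, and making principal extensions. Series extensions of $M$ are $M$-constructed~\cite[Lemma~3.1]{CG}. The $U_{0,0}$-constructed matroids are exactly the gammoids~\cite[Theorem~3.3]{CG}. The gammoids, the orientable matroids, and the matroids representable over an infinite field form natural classes~\cite[Section~2]{CG}.

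In this section $\cM$ is a natural class. We record three ways of working inside it.

\subsection*{Induced matroids}
Let $R=(R(x):x\in E')$ be a family of subsets of $E(M)$, and write $R(Z)=\bigcup_{x\in Z}R(x)$. A \emph{matching along $R$} is an injection $\mu$, defined on a subset of $E'$, with $\mu(x)\in R(x)$ for each $x$ in that subset. The sets that can be matched onto independent sets of $M$ are the independent sets of a matroid $M[R]$ on $E'$. By Rado's theorem, $W$ is independent in $M[R]$ exactly when $r_M(R(Z))\ge|Z|$ for all $Z\subseteq W$. If $M\in\cM$, then $M[R]\in\cM$; see~\cite[Theorem~6.3]{BS}. When $E'=E(M)$ and $x\in R(x)$ for all $x$, it is immediate that
\begin{equation}\label{stable}
r_{M[R]}(Z)=r_M(Z)\quad\text{whenever }R(Z)=Z.
\end{equation}

\subsection*{Polymatroids}
A \emph{polymatroid} on a finite set $T$ is a monotone submodular function $f:2^T\to\bR$ with $f(\emptyset)=0$. A matroid $M$ \emph{realizes} $f$ if there are subsets $(S_t:t\in T)$ of $E(M)$ with $f(X)=r_M(\bigcup_{t\in X}S_t)$ for all $X\subseteq T$. Let $\cP(\cM)$ be the class of polymatroids realized by members of $\cM$. It is closed under restriction and, by taking direct sums, under addition. If $M$ realizes the rank function of a matroid $L$, then $L$ is induced from $M$, by Rado's theorem. Hence $r_L\in\cP(\cM)$ if and only if $L\in\cM$.

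For distinct $p,q\in T$, define
\[
u_{pq}(X)=\min\{1,|X\cap\{p,q\}|\},\qquad
f_{p\to q}(X)=\begin{cases}f(X\cup\{q\})&\text{if }p\in X,\\ f(X)&\text{otherwise.}\end{cases}
\]
A single coloop realizes $u_{pq}$, so $u_{pq}\in\cP(\cM)$. The map $f\mapsto f_{p\to q}$ is linear and idempotent. It preserves $\cP(\cM)$, since it amounts to replacing $S_p$ by $S_p\cup S_q$.

\subsection*{Predimensions}
Let $h$ be a polymatroid on $V$, and let $\cF$ be a finite list of subsets of $V$, with repetitions allowed. Put
\begin{equation}\label{predim}
\delta(Y)=h(Y)-\#\{F\in\cF:F\subseteq Y\},\qquad
d(X)=\min_{X\subseteq Y\subseteq V}\delta(Y),
\end{equation}
and $h^{\cF}(X)=d(X)-d(\emptyset)$. Both $\delta-h$ and $\delta$ are submodular. For $h(Y)=|Y|$, the function $\delta$ is Hrushovski's predimension~\cite{Hrushovski}, whose connection with gammoids is explained by Evans~\cite{Evans}.

\begin{lemma}\label{normal}
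If $h\in\cP(\cM)$, then $h^{\cF}\in\cP(\cM)$. If $L$ is $M$-constructed, then, up to relabelling, $r_L$ is a restriction of $(r_{M_0})^{\cF}$ for some list $\cF$ and some matroid $M_0$ obtained from $M$ by adding coloops.
\end{lemma}

\begin{proof}
Appending a set $F$ to $\cF$ replaces $d(X)$ by $\min\{d(X),d(X\cup F)-1\}$. Up to an additive constant, this is the effect on a realization of placing a new element freely in the span of $\bigcup_{t\in F}S_t$ and contracting it. This proves the first statement. It also shows that $h^{\cF}$ is a matroid rank function whenever $h$ is.

For the second statement, follow the steps that construct $L$. To delete an element, restrict further. To contract $x$, append $\{x\}$ to $\cF$ and restrict. To add a coloop, add one to $M_0$. To place $x$ freely in the span of $F$, add $x$ to $M_0$ as a coloop and append $F\cup\{x\}$. For $x\notin X$, this last step leaves $d(X)$ unchanged and gives $X\cup\{x\}$ the value $\min\{d(X)+1,d(X\cup F)\}$, as it should.
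\end{proof}

\section{Preliminaries}

\subsection*{Protecting a minor}
The first lemma is a form of~\cite[Lemma~2.2]{MNW} and~\cite[Lemma~3.2]{CG}.

\begin{lemma}\label{twobases}
Each matroid $N_0$ is a minor of an $N_0$-constructed matroid on $2|E(N_0)|$ elements whose ground set is the union of two disjoint bases.
\end{lemma}

\begin{proof}
Fix a basis of $N_0$. Add an element in parallel with each element of this basis, and an element in series with each other element of $N_0$. The old elements now form a basis, and so do the new ones.
\end{proof}

\begin{lemma}\label{robust}
Suppose that the direct sum of $2^j$ copies of $N$ is a minor of $M$. Then each minor of $M$ that is obtained by removing at most $j$ elements has an $N$-minor.
\end{lemma}

\begin{proof}
By induction it suffices to treat $j=1$. Let $M\con C\del D=N_1\oplus N_2$, where $N_1\cong N_2\cong N$, and let $e\in E(M)$. If $e\notin C\cup D$, then one summand survives the removal of $e$. By duality we may therefore assume that $e\in D$, and only $M\con e$ needs attention. In $M\con C\del(D-\{e\})$ the sets $E(N_1)$ and $E(N_2)$ are skew, so either $e$ is a loop or one of them does not span $e$. In both cases, contracting $e$ leaves some $N_i$ as a restriction.
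\end{proof}

\subsection*{Chains and hyperplanes}

\begin{lemma}\label{chains}
Suppose that a family of subsets of a matroid $L$ consists of two chains under inclusion together with some hyperplanes. Then the polymatroid it defines belongs to $\cP(\cM)$ for every natural class $\cM$.
\end{lemma}

\begin{proof}
Let $r=r(L)$. Extend the chains to $\emptyset=X_0\subseteq\dots\subseteq X_a=E(L)$ and $\emptyset=Y_0\subseteq\dots\subseteq Y_b=E(L)$, and put $\rho(i,j)=r_L(X_i\cup Y_j)$. For $i,j\ge1$, submodularity and monotonicity give
\[
c_{ij}=\rho(i,j-1)+\rho(i-1,j)-\rho(i-1,j-1)-\rho(i,j)\ge0.
\]
Take a free matroid whose ground set is the disjoint union of sets $Z_{ij}$ of size $c_{ij}$. Let $X_i'$ be the union of the sets $Z_{st}$ with $s\le i$, and let $Y_j'$ be the union of those with $t\le j$. The sum of $c_{st}$ over $s>i$ and $t>j$ telescopes to $r-\rho(i,j)$. So the free matroid has rank $r$, and $|X_i'\cup Y_j'|=\rho(i,j)$. This realizes the two chains.

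We add the hyperplanes one at a time, keeping the rank equal to $r$. Given a hyperplane $H$, let $Z$ be the union of those sets already realized that are contained in $H$, and let $Z'$ be the union of their representatives. Freely add $m=r-1-r_L(Z)$ elements, and represent $H$ by these elements together with $Z'$. If $Y$ is a union of sets already realized, then the corresponding union for $Y$ and $H$ has rank $\min\{r,r_L(Y\cup Z)+m\}$. This is $r-1$ if $Y\subseteq H$ and $r$ otherwise, so it equals $r_L(Y\cup H)$.
\end{proof}

\section{The Construction}\label{CONSTRUCTION}

The following criterion is the source of all our excluded minors.

\begin{theorem}\label{criterion}
Let $\cM_1\subseteq\cM_2$ be natural classes. Let $f\in\cP(\cM_2)$ have ground set $T$, and let $p,q\in T$ be distinct. If
\begin{itemize}
\item[(i)] $f_{p\to q}$ and $f_{q\to p}$ belong to $\cP(\cM_1)$, and
\item[(ii)] $f+nu_{pq}\notin\cP(\cM_1)$ for every integer $n\ge0$,
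\end{itemize}
then each $N_0\in\cM_1$ is a minor of an excluded minor for $\cM_1$ that lies in $\cM_2$ and has at most $c(|E(N_0)|+1)$ elements, where $c$ depends only on $f$.
\end{theorem}

Our construction is modelled on that of~\cite[Section~4]{CG}, where $p$ and $q$ are elements of an excluded minor. Here they stand for flats of any rank. The output need not itself be an excluded minor, but it will be within a bounded number of elements of one.

Fix an integer $k\ge\max\{1,f(T)\}$. Let $K(f)$ be the matroid on $T\times\{1,\dots,k\}$ induced from a realization $(S_t)$ of $f$ by the family $R(t,i)=S_t$. By Rado's theorem it does not depend on the realization, so it belongs to every natural class $\cM$ with $f\in\cP(\cM)$. Since $k\ge f(T)$, the sets $\{t\}\times\{1,\dots,k\}$ realize $f$ in $K(f)$. Let $P$ and $Q$ denote these sets for $t=p$ and $t=q$.

Let $N$ be a rank-$n$ matroid whose ground set is the union of disjoint bases $A$ and $B$. On the ground set of $K(f)\oplus N$, define
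\[
R_1(x)=\begin{cases}P\cup A&x\in P,\\ Q\cup B&x\in Q,\\ \{x\}&\text{otherwise,}\end{cases}
\qquad
R_2(x)=\begin{cases}P\cup\{x\}&x\in A,\\ Q\cup\{x\}&x\in B,\\ \{x\}&\text{otherwise.}\end{cases}
\]
Put $M_1(f)=(K(f)\oplus N)[R_1]$ and $M(f)=M_1(f)[R_2]$.

\begin{lemma}\label{basic}
The matroid $M(f)$ realizes $f+nu_{pq}$. Moreover, $M_1(f)|(A\cup B)=N$ and $M(f)\con(P\cup Q)=M_1(f)\con(P\cup Q)$.
\end{lemma}

\begin{proof}
In $K(f)\oplus N$, the sets $P\cup A$, $Q\cup B$, and $\{t\}\times\{1,\dots,k\}$ for $t\ne p,q$ realize $f+nu_{pq}$. These sets are fixed by both $R_1$ and $R_2$. Subsets of $A\cup B$ are fixed by $R_1$, and supersets of $P\cup Q$ are fixed by $R_2$. Now apply~\eqref{stable}.
\end{proof}

For $W\subseteq E(M(f))$, write $w_A=|W\cap(P\cup A)|$ and $w_B=|W\cap(Q\cup B)|$.

\begin{lemma}\label{bases}
A set $W$ is a basis of $M(f)$ if and only if $K(f)\oplus N$ has a basis $J$ such that
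\begin{itemize}
\item[(a)] $W$ and $J$ agree outside $P\cup A\cup Q\cup B$,
\item[(b)] $|J\cap(P\cup A)|=w_A$ and $|J\cap(Q\cup B)|=w_B$, and
\item[(c)] $|W\cap J\cap A|\ge w_A-k$ and $|W\cap J\cap B|\ge w_B-k$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $W$ is a basis exactly when it can be matched along $R_2$, and then along $R_1$, onto a basis $J$. Any such matchings give (a) and (b). The first matching sends at most $k$ elements into $P$. The other elements of $W\cap(P\cup A)$ lie in $A$ and are fixed by both matchings. This and symmetry give~(c).

Conversely, suppose that (a)--(c) hold. Let both matchings fix $W\cap J\cap A$. At most $k$ elements of $W\cap(P\cup A)$ remain. They can be matched into $P$ along $R_2$, and from there onto the remaining elements of $J\cap(P\cup A)$ along $R_1$. Treat $Q\cup B$ in the same way.
\end{proof}

We next compare $M(f)$ with $M(f_{p\to q})$, built using the same $k$, $N$, $A$, and $B$.

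\begin{lemma}\label{compare}
Let $C$ and $D$ be disjoint sets that are, respectively, independent and coindependent in $M(f)$. If $|C\cap B|\ge k$ or $|D\cap A|\ge2k$, then
\[
M(f)\con C\del D=M(f_{p\to q})\con C\del D.
\]
\end{lemma}

\begin{proof}
Each basis of $K(f)$ is a basis of $K(f_{p\to q})$, so each basis of $M(f)$ is a basis of $M(f_{p\to q})$. It therefore suffices to take a basis $W$ of $M(f_{p\to q})$ that contains $C$ and avoids $D$, and to show that it is a basis of $M(f)$. Let $X'\cup I'$ be given by Lemma~\ref{bases}, where $X'$ is a basis of $K(f_{p\to q})$ and $I'$ is a basis of $N$.

We have $w_B\ge k$. This is clear if $|C\cap B|\ge k$. If $|D\cap A|\ge 2k$, then $w_A\le n-k$, while (b) gives $w_A+w_B\ge n$.

Take a realization $(S_t)$ of $f$. We can match $X'$ onto an independent set by sending each $(t,i)$ into $S_t$, except that some number $j$ of elements of $P$ are sent into $S_q$. Since $|X'|\le k$, we may exchange these for $j$ elements of $Q-X'$. The result is a basis $X$ of $K(f)$.

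Now $|I'\cap B|-j=w_B-|X\cap Q|\ge w_B-k\ge0$. By~(c), there is a subset $B'$ of $I'\cap B$ that has size $|I'\cap B|-j$ and contains at least $w_B-k$ elements of $W$. As $A$ spans $N$, we can extend $(I'\cap A)\cup B'$ to a basis $I$ of $N$ by adding $j$ elements of $A$. Then $J=X\cup I$ satisfies (a)--(c), and so $W$ is a basis of $M(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $s=k|T|+6k$. Apply Lemma~\ref{twobases} to $N_0$, and let $N\in\cM_1$ be the direct sum of $2^{s+2k}$ copies of the resulting matroid. Then $M(f)\in\cM_2$. By (ii) and Lemma~\ref{basic}, $M(f)\notin\cM_1$. So some minor $M=M(f)\con C\del D$ is an excluded minor for $\cM_1$, and we may take $C$ independent and $D$ coindependent.

By (i), both $M(f_{p\to q})$ and $M(f_{q\to p})$ lie in $\cM_1$. Lemma~\ref{compare} and its symmetric version show that $C$ has fewer than $k$ elements, and $D$ fewer than $2k$ elements, in each of $A$ and $B$. Thus $|C\cup D|\le s$. By Lemmas~\ref{basic} and~\ref{robust}, the direct sum of $2^s$ copies of $N_0$ is a minor of $M_1(f)\con(P\cup Q)$, and hence of $M(f)$. Applying Lemma~\ref{robust} again, we find that $M$ has an $N_0$-minor. Finally, $|E(M)|\le k|T|+2^{s+2k+1}|E(N_0)|$.
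\end{proof}

\subsection*{Inflations}
Let $L$ be a rank-$r$ matroid on $E$. Let $\cG$ be its set of flats of rank $r-2$, let $\cH$ be its set of hyperplanes, and let $T$ be the disjoint union of $E$, $\cG$, and $\cH$. A map $\sigma:T\to2^E$ defines a polymatroid $f_\sigma(X)=r_L(\bigcup_{t\in X}\sigma(t))$. Let $\iota$ be the map that sends each $e\in E$ to $\{e\}$ and each flat to itself, and put
\[
g=\sum_{\{p,q\}\subseteq E}u_{pq}+\sum_{\{p,q\}\subseteq\cG}u_{pq},
\]
where the sums run over two-element subsets. The \emph{inflations} of $L$ are the polymatroids $f_\iota+ng$ on $T$, for integers $n\ge0$.

\begin{theorem}\label{dichotomy}
For any natural classes $\cM_1\subseteq\cM_2$, at least one of the following holds.
\begin{itemize}
\item[(i)] The pair $(\cM_1,\cM_2)$ is wild, with a size bound as in Theorem~\ref{main}.
\item[(ii)] Every member of $\cM_2$ has an inflation in $\cP(\cM_1)$.
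\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $L\in\cM_2$ has no inflation in $\cP(\cM_1)$. Call $\sigma$ \emph{bad} if it agrees with $\iota$ on $\cH$ and $f_\sigma+ng\notin\cP(\cM_1)$ for all $n\ge0$. Then $\iota$ is bad. Choose a bad $\sigma$ with $\sum_t|\sigma(t)|$ as large as possible.

By Lemma~\ref{chains}, there are $p$ and $q$, both in $E$ or both in $\cG$, such that neither of $\sigma(p)$ and $\sigma(q)$ contains the other. Replacing either of these sets by their union gives a map that is not bad. Since $g\in\cP(\cM_1)$, there is a single integer $m$ for which both $(f_\sigma)_{p\to q}+mg$ and $(f_\sigma)_{q\to p}+mg$ lie in $\cP(\cM_1)$.

Put $f=f_\sigma+mg\in\cP(\cM_2)$. By linearity and idempotence,
\[
f_{p\to q}=\bigl((f_\sigma)_{p\to q}+mg\bigr)_{p\to q}\in\cP(\cM_1),
\]
and similarly $f_{q\to p}\in\cP(\cM_1)$. If $f+nu_{pq}$ were in $\cP(\cM_1)$, then adding $n(g-u_{pq})$ would put $f_\sigma+(m+n)g$ in $\cP(\cM_1)$, although $\sigma$ is bad. Hence Theorem~\ref{criterion} applies.
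\end{proof}

\section{Recovering a matroid from an inflation}\label{RECOVERY}

\begin{theorem}\label{recover}
Let $\cK$ be as in Theorem~\ref{main}. If some $M\in\cK$ realizes an inflation of $L$, then $L\in\cK$.
\end{theorem}

This property of $\cK$ is preserved by unions and intersections, so we need only consider the five listed classes. We may assume that $r=r(L)\ge2$, since matroids of smaller rank belong to all five.

Throughout this section, $(S_t:t\in T)$ realizes $f_\iota+ng$ in $M$. By adding parallel elements and loops, we arrange that the sets $S_t$ are disjoint and that each contains a loop. Let $U=\bigcup_{H\in\cH}S_H$. Then $r_M(U)=r$, and the sets $S_H$ span distinct hyperplanes of $M|U$.

For $t\in E\cup\cG$, let $C_t$ be a basis of $S_t$ in $M\con U$; thus $|C_t|=ng(\{t\})$. Contracting $C_t$ does not alter the restriction to $U$. In $M\con C_t$, the set $S_t-C_t$ has rank $r_L(\iota(t))$ and is spanned by $U$, and it is spanned by $S_H$ exactly when $\iota(t)\subseteq H$. For $e\in E$, choose $\hat e\in S_e-C_e$ that spans $S_e-C_e$ in $M\con C_e$. Then $M_e=(M\con C_e)|(U\cup\{\hat e\})$ is a rank-$r$ extension of $M|U$, and
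\begin{equation}\label{incidence}
\hat e\in\cl_{M_e}(S_H)\quad\text{if and only if}\quad e\in H.
\end{equation}
So each element of $L$ can be recovered by itself, and the task is to recover them together.

\subsection*{Independent copies}
For a polymatroid $h$, write $h(X\mid C)=h(X\cup C)-h(C)$; as a function of $X$, this is the \emph{contraction} of $h$ by $C$. Given a subset $U$ of the ground set, a \emph{double of $h$ over $U$} is a polymatroid $h^+$ on a set $V_1\cup V_2$ with $V_1\cap V_2=U$, such that the restriction to each $V_i$ is a copy of $h$ under a bijection fixing $U$ pointwise, and
\[
h^+(V_1\cup V_2\mid U)=h^+(V_1\mid U)+h^+(V_2\mid U).
\]
Doubling originates in the work of Zhang and Yeung~\cite{ZY98}, and was studied by Mat\'u\v s~\cite{Adhesive} as self-adhesivity. Call a class of polymatroids \emph{self-adhesive} if it is closed under isomorphism, restriction, and contraction, and contains a double of each of its members over each subset.

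\begin{lemma}\label{copies}
If $r_M$ belongs to a self-adhesive class $\cQ$, then so does $r_L$.
\end{lemma}

\begin{proof}
By doubling repeatedly over $U$ and then restricting, we get $h\in\cQ$ consisting of one copy $V_e$ of $M$ for each $e\in E$, where the copies meet in $U$ and $h(\bigcup_eV_e\mid U)=\sum_eh(V_e\mid U)$. By submodularity, the same additivity holds for arbitrary subsets of the sets $V_e$.

Regard $C_e$ and $\hat e$ as lying in $V_e$, and put $C=\bigcup_eC_e$. Then $h(C-C_e\mid V_e)=|C-C_e|$. As singletons have value at most one, $h(C-C_e\mid Z)=|C-C_e|$ for every $Z\subseteq V_e$. Therefore the contraction $h'$ of $h$ by $C$ agrees with the rank function of $M_e$ on subsets of $U\cup\{\hat e\}$.

For $X\subseteq E$ write $\hat X=\{\hat e:e\in X\}$. If $e\notin\cl_L(X)$, choose $H\in\cH$ containing $X$ but not $e$. By~\eqref{incidence},
\[
h'(\{\hat e\}\mid\hat X)\ge h'(\{\hat e\}\mid\hat X\cup S_H)=h'(\{\hat e\}\mid S_H)=1.
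\]
Building a basis of $X$ one element at a time gives $h'(\hat X)\ge r_L(X)$. Extending $X$ to a spanning set one element at a time gives
\[
h'(\hat X)+r-r_L(X)\le h'(\hat E)\le h'(U)=r.
\]
So $h'(\hat X)=r_L(X)$ for all $X$, and $r_L\in\cQ$.
\end{proof}

Recall that a polymatroid is \emph{almost entropic} if it is a limit of entropy functions of tuples of finitely-valued random variables, and that a matroid is almost entropic if its rank function is. With Lemma~\ref{copies}, the next result proves Theorem~\ref{recover} in cases (i)--(iv). The doubles that it uses are standard.

\begin{lemma}\label{doubles}
The almost entropic polymatroids form a self-adhesive class. So do the rank functions of the matroids representable over a field $\bF$, those of the matroids algebraic over $\bF$, and those of the gammoids.
\end{lemma}

\begin{proof}
The almost entropic polymatroids on a given set form a closed convex cone~\cite{ZY97}. A contraction of an entropy function is an average of the entropy functions of conditional distributions. A double is obtained by resampling the variables outside $U$ independently, conditional on those in $U$. Both facts pass to limits, the second by compactness.

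The other three classes come from minor-closed classes of matroids, so only doubles are needed. For a linear representation, glue two copies of the ambient space along the span of $U$. For an algebraic representation, let $\bF_0\subseteq\bF_1$ be the fields generated over $\bF$ by $U$ and by the whole ground set. Choose a transcendence basis $\mathbf x$ of $\bF_1$ over $\bF_0$, and a tuple $\mathbf y$ of equally many new indeterminates. The isomorphism $\bF_0(\mathbf x)\to\bF_0(\mathbf y)$ extends to an embedding of $\bF_1$ into an algebraic closure of $\bF_1(\mathbf y)$. The representation and its image under this embedding form a double.

For gammoids we use Hrushovski's free amalgam. By Lemma~\ref{normal}, the rank function is a restriction of $h^{\cF}$, where $h(Y)=|Y|$ on some set $V$. In the notation of~\eqref{predim}, choose $Z\supseteq U$ with $\delta(Z)=d(U)$. For $Y\subseteq V$ we have $\delta(Y\cup Z)\ge\delta(Z)$, so submodularity gives $\delta(Y)\ge\delta(Y\cap Z)$.

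Take copies $V_1,V_2$ of $V$ that meet in $Z$. List once each member of $\cF$ that lies in $Z$, and list both copies of every other member. By Lemma~\ref{normal} and its proof, this list defines a gammoid on $V_1\cup V_2$, with predimension
\[
\delta^+(Y)=\delta(Y\cap V_1)+\delta(Y\cap V_2)-\delta(Y\cap Z).
\]
Now $\delta^+(Y)\ge\delta(Y\cap V_i)$, with equality if $Y\subseteq V_i$. Hence the associated function $d^+$ agrees with $d$ on subsets of either $V_i$. Also
\[
d^+(V_1\cup V_2)=2\delta(V)-\delta(Z)=d^+(V_1)+d^+(V_2)-d^+(U).
\]
Restrict to the two copies of the original ground set, and replace each common element outside $U$ by a parallel pair. This gives a double.
\end{proof}

\subsection*{Orientations}
For orientable matroids we use the flats in $\cG$ in place of doubles. We need the modular elimination theorem~\cite[Theorem~3.6.1]{OM} in the following form. Suppose that, for each $H\in\cH$, we have a sign vector $s_H$ on $E$ with zero set $H$. Then the vectors $\pm s_H$ are the signed cocircuits of an orientation of $L$, provided that they satisfy this condition:
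\begin{itemize}
\item[$(*)$] if $H_1\cap H_2\in\cG$, $s_i\in\{\pm s_{H_i}\}$, and $s_1(e)=-s_2(e)\ne0$, then one of the vectors $s$ has $s(e)=0$ and $s(x)\in\{0,s_1(x),s_2(x)\}$ for all $x\in E$.
\end{itemize}

\begin{lemma}\label{orient}
If $M$ is orientable, then so is $L$.
\end{lemma}

\begin{proof}
Orient $M$, and give its minors the inherited orientations. Contracting a set that is skew to a set $Z$ does not change the signed circuits within $Z$. In particular, each $M_x$ extends $M|U$ as an oriented matroid. For $H\in\cH$, fix a signed cocircuit $c_H$ of $M|U$ that vanishes on $S_H$. For $x\in E$, it extends uniquely to a signed cocircuit of $M_x$; let $s_H(x)$ be the sign of this extension at $\hat x$. By~\eqref{incidence}, the zero set of $s_H$ is $H$.

We verify $(*)$. By negating $c_{H_1}$ or $c_{H_2}$, we may assume that $s_i=s_{H_i}$. Put $G=H_1\cap H_2$, $H_3=\cl_L(G\cup\{e\})$, and $D=S_G-C_G$.

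Fix $x\in E$. Since $g(\{x,G\})=g(\{x\})+g(\{G\})$, the sets $S_x$ and $S_G$ are skew in $M\con U$. So
\[
M'=\bigl(M\con(C_x\cup C_G)\bigr)\big|\bigl(U\cup\{\hat x\}\cup D\bigr)
\]
is a rank-$r$ oriented matroid extending both $M_x$ and $(M\con C_G)|(U\cup D)$. In $M'$, the set $D$ has rank $r-2$ and is spanned by each of $S_{H_1},S_{H_2},S_{H_3}$. Thus the extensions of the three cocircuits $c_{H_i}$ to $M_x$ are signed cocircuits of $M'\con D$. This oriented matroid has rank two, so it is realized by vectors in $\bR^2$. The three cocircuits are the signs of linear functionals $\phi_1,\phi_2,\phi_3$, no two of them proportional. Hence
\[
\alpha_1\phi_1+\alpha_2\phi_2+\alpha_3\phi_3=0
\]
for some nonzero real numbers $\alpha_i$ with $\alpha_1>0$.

The signs of the $\alpha_i$ do not depend on $x$. Indeed, for $\{i,j,l\}=\{1,2,3\}$, choose $y\in S_{H_l}$ with $c_{H_i}(y)\ne0$. Evaluating at $y$ shows that $\alpha_i\alpha_j$ has sign $-c_{H_i}(y)c_{H_j}(y)$. Taking $x=e$ and evaluating at $\hat e$, we see that $\alpha_2>0$. Let $\eta$ be the sign of $\alpha_3$, and put $s=-\eta s_{H_3}$. Then $s(e)=0$. For each $x$, the value $s(x)$ is the sign of $\alpha_1\phi_1(\hat x)+\alpha_2\phi_2(\hat x)$, so it lies in $\{0,s_1(x),s_2(x)\}$.
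\end{proof}

This completes the proof of Theorem~\ref{recover}, and the positive results of the introduction follow.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $L\in\cM_2$ outside $\cK$. Since $\cM_1\subseteq\cK$, Theorem~\ref{recover} shows that no inflation of $L$ lies in $\cP(\cM_1)$. Now apply Theorem~\ref{dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{samples}]
For the first statement, let $\cK$ be the orientable matroids, let $\cM_2$ be either all matroids or the complex-representable ones, and let $\cM_1=\cK\cap\cM_2$. The MacLane matroid $AG(2,3)\del e$ lies in $\cM_2$ but not in $\cK$; see~\cite[Section~6.6]{OM}. So Theorem~\ref{main} applies, and an excluded minor for $\cM_1$ that lies in $\cM_2$ is an excluded minor for $\cK$. For the second statement, let $\cM_1=\cK$ be the gammoids, and let $\cM_2$ be the $\mathbb Q$-representable matroids, which include the non-gammoid $M(K_4)$.
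\end{proof}

\section{Limits of the construction}

To prove Theorem~\ref{negative}, we show that constructing a fixed matroid never requires more than a bounded part of the starting matroid. Let $\beta(t)=t\,2^{t+2^t}$.

\begin{lemma}\label{bounded}
Let $L$ be an $M$-constructed matroid with $t$ elements. If a natural class $\cM$ contains every minor of $M$ with at most $\beta(t)$ elements, then $L\in\cM$.
\end{lemma}

\begin{proof}
Take $M_0$ and $\cF$ from Lemma~\ref{normal}, and let $V=E(M_0)$. Define $\delta$ and $d$ by~\eqref{predim} from $r_{M_0}$. The function $\epsilon=\delta-d(\emptyset)$ is nonnegative and submodular, so both $\epsilon(Y\cup Y')$ and $\epsilon(Y\cap Y')$ are at most $\epsilon(Y)+\epsilon(Y')$. For each $X\subseteq E(L)$, choose $Y_X\supseteq X$ with $\delta(Y_X)=d(X)$. Then $\epsilon(Y_X)=r_L(X)\le t$.

For $v\in V$, let $I_v$ be the intersection of the sets $Y_X$ that contain $v$, with $I_v=V$ if there are none. Let $O_v$ be the union of those that avoid $v$. Call a set $Y$ \emph{saturated} if $I_v\subseteq Y$ for all $v\in Y$. The sets $Y_X$ are saturated, as are unions and intersections of saturated sets. If $Y$ is saturated and $v\notin Y$, then $Y\subseteq O_v$, because each $w\in Y$ has $v\notin I_w$.

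Consider the matroids on $V$ that agree with $M_0$ in rank on all saturated sets and are obtained from a minor $M'$ of $M$ by adding loops and coloops. One of them is $M_0$. Choose one, $M_1$, with $|E(M')|$ minimum. Each $v\in E(M')$ satisfies
\begin{equation}\label{critical}
v\notin\cl_{M_1}(I_v-\{v\})\qquad\text{and}\qquad v\in\cl_{M_1}(O_v).
\end{equation}
If the first condition failed, we could delete $v$ and put it back as a loop. If the second failed, we could contract $v$ and put it back as a coloop. Neither change would affect the rank of a saturated set.

Partition $E(M')$ into at most $2^{2^t}$ parts according to membership in the sets $Y_X$. Let $A$ be a nonempty part, and let $I$ and $O$ be the common values of $I_v$ and $O_v$ for $v\in A$. Then $A\subseteq I-O$. By~\eqref{critical}, the elements of $A$ are coloops of $M_1|I$ and are spanned by $O$. Write $r$ for the rank function of $M_1$. Submodularity, applied to $I-A$ and $O$, gives the first inequality in
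\[
|A|\le r(I)+r(O)-r(I\cap O)-r(I\cup O)\le\epsilon(I)+\epsilon(O).
\]
The second holds because the four sets are saturated, $\epsilon-r_{M_0}$ is submodular, and $\epsilon\ge0$. The middle expression is positive, so $I\ne V$ and $O\ne\emptyset$. Hence $I$ and $O$ are formed from complementary nonempty subfamilies of $(Y_X)$, and $|A|\le\sum_X\epsilon(Y_X)\le t2^t$. It follows that $|E(M')|\le\beta(t)$, so $M_1\in\cM$.

The polymatroid $h(Y)=r_{M_1}(\bigcup_{v\in Y}I_v)$ therefore lies in $\cP(\cM)$. We have $h\ge r_{M_0}$, with equality on saturated sets and in particular on each $Y_X$. So replacing $r_{M_0}$ by $h$ in~\eqref{predim} does not change $d(X)$ for any $X\subseteq E(L)$. Thus $r_L$ is a restriction of $h^{\cF}$, and $L\in\cM$ by Lemma~\ref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Let $\cM_0$ be natural, and let $L\notin\cM_0$ have $t$ elements. The union of a chain of natural classes is natural. So, by Zorn's lemma, there is a natural class $\cM\supseteq\cM_0$ that is maximal subject to $L\notin\cM$. For the first statement, it suffices to show that each excluded minor $X$ for $\cM$ has at most $\beta(t)$ elements.

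The matroids constructed from direct sums $K\oplus X\oplus\dots\oplus X$, with $K\in\cM$, form a natural class that properly contains $\cM$. Hence $L$ is constructed from one such direct sum $M$. Suppose that $|E(X)|>\beta(t)$. Then each minor of $M$ with at most $\beta(t)$ elements is a direct sum of a minor of $K$ and proper minors of $X$, so it belongs to $\cM$. Lemma~\ref{bounded} now gives $L\in\cM$, a contradiction.

For the second statement, choose $L\in\cM_2$ outside $\cM_0$, take $\cM$ as above, and put $\cM_1=\cM\cap\cM_2$. Every excluded minor for $\cM_1$ that lies in $\cM_2$ is an excluded minor for $\cM$.
\end{proof}

We have not characterized the wild pairs. Theorem~\ref{negative} does give a necessary condition: if $(\cM_1,\cM_2)$ is wild, then some natural class lies strictly between $\cM_1$ and $\cM_2$. We leave open the following converse.

\begin{question}
Suppose that $\cM_1$ has no cover in the lattice of natural classes. Must $(\cM_1,\cM_2)$ be wild for every natural class $\cM_2\supsetneq\cM_1$?
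\end{question}

\end{document}
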